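\documentclass[12pt, leqno, oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}

\title[Proper maps between non-hyperbolic Reinhardt domains]
{A short proof of the classification of proper holomorphic maps between non-hyperbolic Reinhardt domains in $\mathbb C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=16pt
\begin{abstract}
We give a short proof of Kosi\'nski's theorem on non-elementary proper holomorphic maps between non-hyperbolic Reinhardt domains in $\C^2$. It uses neither the classification for bounded domains nor boundary regularity. It also shows that the first of the two families listed in that theorem is empty.
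\end{abstract}

\maketitle

\section{Introduction}

We write $(z,w)$ for the coordinates in $\C^2$, and put $\C_*=\C\setminus\{0\}$ and $\N=\{1,2,\dots\}$. A function of one complex variable is \emph{radial} if it depends only on the modulus of that variable. A map between Reinhardt domains in $\C^2$ is \emph{elementary} if both its components are monomials $cz^jw^k$ with $c\in\C_*$ and $j,k\in\mathbb Z$.

The purpose of this note is to give a direct proof of the main result of Kosi\'nski \cite[Theorem~3]{Ko}. That result determines the non-elementary proper holomorphic maps between Reinhardt domains whose envelopes of holomorphy contain a punctured coordinate axis and have no line in their logarithmic images.

For bounded Reinhardt domains in $\C^2$, all non-elementary proper maps were found by Isaev and Kruzhilin \cite{IK}. They extend the map across the boundary, use the CR geometry of locally homogeneous hypersurfaces to reduce to Levi flat and spherical boundaries, and then study these two cases. Pseudoconvex domains whose logarithmic image is a strip or a half-plane are treated in \cite{EZ} and \cite{Ko07}. Tu and Wang \cite{TW} studied proper maps between Fock--Bargmann--Hartogs domains, which in dimension two are the domains $\{|w|^2<e^{-\mu|z|^2}\}$. The proof in \cite{Ko}, the only one of that theorem known to us, deletes the non-hyperbolic axes, maps what remains onto bounded domains, and applies the classification of \cite{IK}.

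We keep the axis and view the domains as families of discs over it. The maximum principle shows that a proper map has the form $(g(z),h(z)w^l)$. What remains is an equation between two radial subharmonic functions of one variable, which is solved by taking Laplacians.

Three ideas come from earlier work. Liouville's theorem is used to locate the preimage of an axis in \cite[Lemma~4]{Ko}. Step~2 of Proposition~\ref{fibres} adapts the argument by which Rashkovskii and Sigurdsson \cite[Proposition~2.4]{RS} pull back Green functions under proper maps; for Green functions with poles along a divisor see also \cite{LS}. The principle that two transversal rotations force real analyticity, used in Proposition~\ref{onevar}, appears for boundary hypersurfaces in \cite[Lemma~1.1]{IK}. We prove what we need in each case.

\section{Preliminaries and statement of results}

Let $V_1=\{z=0\}$, $V_2=\{w=0\}$ and $M=V_1\cup V_2$. For a Reinhardt domain $D\subset\C^2$, let $\widehat D$ be its envelope of holomorphy and let
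$$\log D=\{(\log|z|,\log|w|):\ (z,w)\in D\setminus M\}.$$
As in \cite{Ko}, $d(D)$ is the largest dimension of an affine subspace of $\log\widehat D$. The numbers $s(D)$ and $s_*(D)$ count the axes $V_j$ for which $\widehat D\cap V_j$ is $\C$ and $\C_*$, respectively.

Besides basic function theory, we use the following general facts.

\begin{enumerate}[(A)]
\item The envelope $\widehat D$ is a pseudoconvex Reinhardt domain, and every holomorphic map $D_1\to D_2$ extends to a holomorphic map $\widehat D_1\to\widehat D_2$. If $\Omega$ is a pseudoconvex Reinhardt domain, then $\log\Omega$ is convex. If $\Omega$ also meets $V_2$, then
\begin{equation}\label{hartogs}
\Omega=\{(z,w):\ z\in X,\ |w|<e^{-u(z)}\},
\end{equation}
where $X\subset\C$ is a rotation invariant domain and $u:X\to[-\infty,\infty)$ is radial and subharmonic, possibly $u\equiv-\infty$. See \cite[Chapter~1]{JP}.

\item A proper holomorphic map $f:\Omega_1\to\Omega_2$ between domains in $\C^2$ is a surjective finite branched covering. If $\psi$ is holomorphic on $\Omega_1$, the elementary symmetric functions of its values on the fibres of $f$, counted with multiplicity, are holomorphic on $\Omega_2$. See \cite[Chapter~15]{Ru}.

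\item If $f$ is as in (B) and $\psi$ is plurisubharmonic on $\Omega_1$, then $y\mapsto\max_{f^{-1}(y)}\psi$ is plurisubharmonic on $\Omega_2$. See \cite[Proposition~2.3]{RS}.
\end{enumerate}

Suppose that $X\supset\C_*$ in \eqref{hartogs} and that $d(\Omega)=0$. Then
\begin{equation}\label{nonharm}
u\text{ is finite on }\C_*\text{ and is not harmonic on }\C_*.
\end{equation}
Indeed, $\log\Omega=\{(x,y):y<-u(e^x)\}$. This set contains a vertical line if $u=-\infty$ at a point of $\C_*$, and it is a half-plane if $u$ is harmonic on $\C_*$.

We shall prove the following.

\begin{theorem}\label{main}
Let $D_1,D_2\subset\C^2$ be Reinhardt domains with $d(D_1)=d(D_2)=0$ and $s(D_2)+s_*(D_2)>0$. A map $f:D_1\to D_2$ is proper, holomorphic and non-elementary if and only if, after permuting the coordinates in the source and in the target if necessary,
\begin{gather}
D_1=\{|w|<C_1\exp(-E_1|z|^{2a})\},\qquad D_2=\{|w|<C_2\exp(-E_2|z|^{2/b})\},\label{domains}\\
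f(z,w)=\Bigl((\alpha z^a+\beta)^b,\ \gamma\exp\bigl(-E_2(2\bar\beta\alpha z^a+|\beta|^2)\bigr)\,w^l\Bigr),\label{map}
\end{gather}
where $a,b,l\in\N$, $\alpha,\beta,\gamma\in\C_*$ and $C_1,C_2,E_1,E_2>0$ satisfy
\begin{equation}\label{constants}
lE_1=|\alpha|^2E_2,\qquad C_2=|\gamma|C_1^l.
\end{equation}
\end{theorem}

The hypotheses of \cite[Theorem~3]{Ko} include those above, and its conclusion is that one of two scenarios, (i) or (ii), holds. Theorem~\ref{main} says that (ii) always holds, and it supplies the scaling constants that are suppressed there. The comparison is made in Section~\ref{remarks}.

\section{Proofs}

We begin with two lemmas. The properness assertion in the first is due to Kerner \cite{Ke}.

\begin{lemma}\label{envelope}
Let $f:D_1\to D_2$ be a proper holomorphic map between Reinhardt domains in $\C^2$. Then its extension $F:\widehat D_1\to\widehat D_2$ is proper, and $F^{-1}(D_2)=D_1$.
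\end{lemma}

\begin{proof}
Let $\psi$ be holomorphic on $\widehat D_1$. By (B), the monic polynomial
$$Q(y,T)=\prod_{x\in f^{-1}(y)}(T-\psi(x)),$$
with factors repeated according to multiplicity, has coefficients holomorphic on $D_2$. They extend to $\widehat D_2$, and the identity $Q(F(x),\psi(x))=0$ extends from $D_1$ to $\widehat D_1$. Hence, for compact $K\subset\widehat D_2$, every such $\psi$ is bounded on the closed subset $F^{-1}(K)$ of $\widehat D_1$. Since $\widehat D_1$ is a domain of holomorphy, $F^{-1}(K)$ is compact.

If $x\in\widehat D_1\setminus D_1$ and $y=F(x)\in D_2$, take a polynomial $\psi$ equal to $1$ at $x$ and to $0$ on $f^{-1}(y)$. Then $Q(y,\psi(x))=1$, a contradiction.
\end{proof}

\begin{lemma}\label{centres}
A function on $\C$ that is invariant under all rotations about two distinct points is constant.
\end{lemma}

\begin{proof}
Let the points be $0$ and $c$, and let $|\tau|=1$. Rotation by $\bar\tau$ about $0$, followed by rotation by $\tau$ about $c$, is translation by $c(1-\tau)$. So the group of periods of the function contains a circle, and a circle generates the additive group $\C$.
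\end{proof}

The next result reduces the problem to one variable.

\begin{proposition}\label{fibres}
Let $f=(f_1,f_2):\Omega_1\to\Omega_2$ be a proper holomorphic map between pseudoconvex Reinhardt domains in $\C^2$. Assume that $d(\Omega_1)=d(\Omega_2)=0$ and $\C_*\times\{0\}\subset\Omega_2$. Then, after permuting the variables if necessary, each $\Omega_i$ has the form \eqref{hartogs} with base $X_i\in\{\C,\C_*\}$ and function $u_i$, and
$$f(z,w)=(g(z),h(z)w^l).$$
Here $l\in\N$, the map $g:X_1\to X_2$ is proper and holomorphic, $h:X_1\to\C_*$ is holomorphic, and
\begin{equation}\label{eq}
lu_1=u_2\circ g+\log|h|\quad\text{on }X_1.
\end{equation}
\end{proposition}

\begin{proof}
By (A), $\Omega_2$ has the stated form.

\emph{Step 1. The zeros of $f_2$.}
By (B), $\{f_2=0\}$ is a non-empty curve. Let $Y$ be any of its irreducible components, and let $R$ be the normalization of $Y$ with the finitely many zeros of $f_1$ removed. Then $R$ is a connected Riemann surface, and $f_1$ induces a proper holomorphic map $p:R\to\C_*$.

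Every subharmonic function $\psi$ on $R$ that is bounded above is constant. Indeed, for $\varepsilon>0$ the function $\psi-\varepsilon\bigl|\log|p|\bigr|$ is subharmonic off the compact set $K=\{|p|=1\}$ and tends to $-\infty$ at the ideal boundary of $R$. It is therefore at most $\max_K\psi$. Letting $\varepsilon\to0$, we see that $\psi$ attains its maximum, so it is constant. The same holds if $\psi$ is defined only off a closed discrete subset of $R$, since such a set is removable.

The convex set $\log\Omega_1$ contains no line, so two linearly independent linear forms in $(\log|z|,\log|w|)$ are bounded above on it. If $Y\not\subset M$, both forms are harmonic on $R$ off a closed discrete set, and hence constant. Then $z$ and $w$ are constant on $Y$, which is absurd. Thus $\{f_2=0\}\subset M$.

Permute the variables so that some component $Y$ lies in $V_2$. Then $\Omega_1$ has the form \eqref{hartogs} and $Y=X_1\times\{0\}$. By the above, neither $\log|z|$ nor $-\log|z|$ is bounded above on $X_1\setminus\{0\}$, so $X_1\supset\C_*$. The map $g:=f_1(\cdot,0):X_1\to X_2$ is proper, and
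$$f_2=z^mw^lH,$$
where $m\ge0$ and $l\ge1$ are integers and $H$ is holomorphic without zeros on $\Omega_1$.

\emph{Step 2. Rotating $w$.}
For $|\tau|=1$ put $f^\tau(z,w)=f(z,\tau w)$. By Step~1, $q_\tau:=f_2^\tau/f_2$ is holomorphic without zeros on $\Omega_1$. We claim that
\begin{equation}\label{rotation}
u_2\circ f_1^\tau+\log|q_\tau|=u_2\circ f_1\quad\text{on }\Omega_1.
\end{equation}
Call the left-hand side $\psi$. It is plurisubharmonic, and $\psi<-\log|f_2|$ because $f^\tau$ takes values in $\Omega_2$. By (C), the function $v(y)=\max_{f^{-1}(y)}\psi$ is plurisubharmonic on $\Omega_2$, and it satisfies $v(z,w)<-\log|w|$. For $0<r<e^{-u_2(z)}$, the maximum principle gives $v(z,w)\le-\log r$ whenever $|w|\le r$. Letting $r\to e^{-u_2(z)}$, we get $v(z,w)\le u_2(z)$ on $\Omega_2$. Hence
$$\psi\le v\circ f\le u_2\circ f_1.$$
This inequality, applied with $\bar\tau$ in place of $\tau$ at the point $(z,\tau w)$, is the reverse one. This proves \eqref{rotation}.

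\emph{Step 3. The function $f_1$ does not depend on $w$.}
By \eqref{nonharm} there is a circle $S=\{|\zeta|=r\}$, $r>0$, such that $u_2$ is not harmonic near any point of $S$. Let $J_\tau$ be the Jacobian determinant of $(f_1,f_1^\tau)$.

Suppose that $J_\tau(x)\ne0$ at some $x\in f_1^{-1}(S)$. Then $\zeta=f_1$ and $\eta=f_1^\tau$ are local coordinates near $x$, in which \eqref{rotation} reads
$$u_2(\zeta)=u_2(\eta)+\log|q_\tau|.$$
All terms are finite at $x$. Fixing $\eta=\eta(x)$, we find that $u_2$ is harmonic near $f_1(x)\in S$, a contradiction. So $J_\tau$ vanishes on $f_1^{-1}(S)$.

Since $g$ is onto, there is $z_0$ with $g(z_0)\in S$ and $g'(z_0)\ne0$. Near $(z_0,0)$ the set $f_1^{-1}(S)$ is a real hypersurface, so $J_\tau\equiv0$. The quotient $G=\partial_wf_1/\partial_zf_1$ is holomorphic in a small bidisc centred at $(z_0,0)$, and $J_\tau\equiv0$ means that
$$G(z,w)=\tau G(z,\tau w).$$
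Averaging over $|\tau|=1$ gives $G=0$. Thus $\partial_wf_1\equiv0$, that is, $f_1(z,w)=g(z)$.

\emph{Step 4. The function $f_2$.}
Now \eqref{rotation} gives $|q_\tau|\equiv1$. So the harmonic function $\log|H(z,\cdot)|$ is radial on a disc or on $\C$, and hence constant. Therefore $f_2=h(z)w^l$ with $h$ holomorphic on $X_1$. For each $z\in X_1$, the map $w\mapsto h(z)w^l$ sends $\{|w|<e^{-u_1(z)}\}$ properly into $\{|w|<e^{-u_2(g(z))}\}$. It follows that $h(z)\ne0$ and $|h(z)|e^{-lu_1(z)}=e^{-u_2(g(z))}$, which is \eqref{eq}.
\end{proof}

We now solve equation \eqref{eq}.

\begin{proposition}\label{onevar}
In the situation of Proposition~\ref{fibres}, suppose that $f$ is not elementary. Then $\Omega_1,\Omega_2$ are the domains in \eqref{domains}, and \eqref{map} and \eqref{constants} hold.
\end{proposition}

\begin{proof}
Since $g$ is proper, the Casorati--Weierstrass theorem shows that it has no essential singularity at $0$ or $\infty$. So $g$ is a Laurent polynomial, and $g(\infty)\notin X_2$. If $g$ were a monomial, then $|h|$ would be radial by \eqref{eq}, so $h$ would be a monomial and $f$ would be elementary. Hence
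$$g(z)=c_mz^m+\dots+c_nz^n,\qquad m<n,\quad c_mc_n\ne0.$$
In particular $g$ has a zero in $\C_*$, so $X_2=\C$ and $g(\infty)=\infty$. Moreover, $|g|$ is not constant on any arc of a circle $|z|=r$. Indeed, the coefficient of $e^{i(n-m)\theta}$ in the trigonometric polynomial $|g(re^{i\theta})|^2$ is $c_n\bar c_mr^{m+n}\ne0$.

\emph{Step 1. On $\C_*$ the functions $u_i$ are real analytic and $\Delta u_i>0$.}
Fix $t_0>0$. The set $\{|g|=t_0\}$ contains a smooth arc in $\C_*$ on which $g'\ne0$. By the last observation, $|z|$ is not constant on this arc, so its derivative along the arc is non-zero at some point. Near that point, $r=|z|$ and $t=|g(z)|$ are real analytic coordinates, and \eqref{eq} reads
$$lu_1(r)-u_2(t)=\log|h|.$$
Fixing $r$, we see that $u_2$ is real analytic near $t_0$. So $u_2$ is real analytic on $\C_*$. By \eqref{eq}, so is $u_1$, because it is radial and $g$ has only finitely many zeros.

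The radial functions $\omega_1=l\Delta u_1$ and $\omega_2=\Delta u_2$ on $\C_*$ are non-negative and satisfy
\begin{equation}\label{laplace}
\omega_1(z)=\omega_2(g(z))\,|g'(z)|^2\quad\text{whenever }zg(z)\ne0.
\end{equation}
If $\omega_2(t_0)=0$, then $\omega_1$ vanishes on the arc above, hence on an annulus, hence identically. This contradicts \eqref{nonharm}, so $\omega_2>0$. Every circle $|z|=r$ contains a point where $gg'\ne0$, so $\omega_1>0$ as well.

\emph{Step 2. The form of $g$.}
By \eqref{laplace}, $g'(z)\ne0$ whenever $zg(z)\ne0$. Near a zero of $g$ of order $b$ in $\C_*$, the function $|g'|$ is comparable to $|g|^{1-1/b}$. So \eqref{laplace} shows that $\omega_2(\zeta)$ is comparable to $|\zeta|^{2/b-2}$ as $\zeta\to0$. Consequently all zeros of $g$ in $\C_*$ have the same order $b$, and
$$g=z^mP^b,\qquad P=\sum_{j=0}^ap_jz^j,\quad a\ge1,\quad p_0p_a\ne0,$$
where $P$ has simple zeros. Now $g'=z^{m-1}P^{b-1}N$, where
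$$N=mP+bzP'=\sum_{j=0}^a(m+bj)p_jz^j.$$
The polynomial $N$ has no zeros in $\C_*$: at the zeros of $P$ it equals $bzP'\ne0$, and at the other points $g'\ne0$. Its leading coefficient $(m+ab)p_a$ is non-zero because $g(\infty)=\infty$. Hence $(m+bj)p_j=0$ for all $j<a$. The case $j=0$ gives $m=0$, and then $p_1=\dots=p_{a-1}=0$. Thus
$$g(z)=(\alpha z^a+\beta)^b,\qquad\alpha,\beta\in\C_*.$$
Since $g$ is proper and has the limit $\beta^b\in X_2$ at $0$, we have $X_1=\C$.

\emph{Step 3. The form of $u_1$, $u_2$ and $h$.}
With $\xi=\alpha z^a$, equation \eqref{laplace} becomes
$$\omega_1(z)|z|^{2-2a}=(ab|\alpha|)^2\,\omega_2\bigl((\xi+\beta)^b\bigr)\,|\xi+\beta|^{2b-2}.$$
The left-hand side is a function of $|\xi|$, defined for $\xi\ne0$. The right-hand side is a function of $|\xi+\beta|$, defined for $\xi\ne-\beta$. Together they define one function of $\xi\in\C$, which is constant by Lemma~\ref{centres}. So $\Delta u_1$ and $\Delta u_2$ are positive multiples of $|z|^{2a-2}$ and $|z|^{2/b-2}$, respectively. As the $u_i$ are radial, on $\C_*$ we get
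$$u_1=E_1|z|^{2a}+A_1\log|z|-\log C_1,\qquad u_2=E_2|z|^{2/b}+A_2\log|z|-\log C_2,$$
with $E_i,C_i>0$ and $A_i\in\R$. Evaluating \eqref{eq} at $0$ and at a zero of $g$ shows that $u_1(0)$ and $u_2(0)$ are finite. By subharmonicity $u_i(0)=\limsup_{z\to0}u_i(z)$. So $A_1=A_2=0$, and $\Omega_1,\Omega_2$ are the domains in \eqref{domains}.

Finally, \eqref{eq} reads
$$\log|h|=(lE_1-|\alpha|^2E_2)|z|^{2a}-E_2\operatorname{Re}(2\bar\beta\alpha z^a+|\beta|^2)+\log(C_2/C_1^l).$$
Since $\log|h|$ is harmonic, the first term vanishes. This gives \eqref{map} and \eqref{constants}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\rho_1=|w|\exp(E_1|z|^{2a})$ and $\rho_2=|w|\exp(E_2|z|^{2/b})$. Under \eqref{constants}, formula \eqref{map} defines a non-elementary proper holomorphic self-map of $\C^2$ satisfying
\begin{equation}\label{levels}
\rho_2\circ f=|\gamma|\rho_1^l.
\end{equation}
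Thus $f^{-1}\{\rho_2<C_2\}=\{\rho_1<C_1\}$, which proves sufficiency.

Conversely, let $f:D_1\to D_2$ be proper, holomorphic and non-elementary. Permute the target coordinates so that $\C_*\times\{0\}\subset\widehat D_2$. By Lemma~\ref{envelope} and Propositions~\ref{fibres} and~\ref{onevar}, we may assume that $\widehat D_i=\{\rho_i<C_i\}$ and that \eqref{map} and \eqref{constants} hold. Lemma~\ref{envelope} also gives $D_1=f^{-1}(D_2)$, where $f$ now denotes the extension. It remains to show that $D_i=\widehat D_i$.

Fix $t\in[0,C_1)$ and let $(z,w)$ range over $\{\rho_1=t\}$. Since $D_1$ is Reinhardt, whether $(z,w)\in D_1$ depends only on $|\alpha z^a|$. Since $D_2$ is Reinhardt and \eqref{levels} holds, whether $f(z,w)\in D_2$ depends only on $|\alpha z^a+\beta|$. The two conditions are equivalent. By Lemma~\ref{centres}, the set $\{\rho_1=t\}$ therefore either lies in $D_1$ or misses it.

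Hence $D_1=\{\rho_1\in I\}$ for a relatively open interval $I\subset[0,C_1)$. We have $0\in I$, since otherwise $1/w$ would extend holomorphically to $\widehat D_1$. So $D_1=\{\rho_1<C\}$ for some $C$, and this domain is pseudoconvex. Thus $D_1=\widehat D_1$, and $D_2=f(D_1)=\widehat D_2$.
\end{proof}

\section{Remarks on the two scenarios in Kosi\'nski's theorem}\label{remarks}

The numbering and formulas quoted from \cite{Ko} are those of the arXiv version.

\begin{remark}
In scenario (ii) of \cite[Theorem~3]{Ko} the domains are those in \eqref{domains}, with $a=a_1$ and $b=a_2$, and the map is
$$\bigl((e^{it_1}z^{a_1}+s)^{a_2},\ e^{it_2}\exp(2\bar se^{it_1}z^{a_1}+|s|^2)^{-c_2}w^{c_1c_2}\bigr),$$
where $a_1,a_2,c_1,c_2\in\N$, $s\in\C_*$ and $t_1,t_2\in\R$. In Theorem~\ref{main}, dilating the first target coordinate, the first source coordinate and the second target coordinate, in this order, we can arrange that $E_2=|\alpha|=|\gamma|=1$. Then \eqref{map} is exactly the formula above, with $(a_1,a_2,c_1,c_2,s)=(a,b,l,1,\beta)$.

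The statement in \cite{Ko} has to be read up to such dilations, which appear as unnamed constants in \cite{IK}. For example, the automorphism $(z+1,e^{-\pi(2z+1)}w)$ of $\{|w|<e^{-\pi|z|^2}\}$ would otherwise require $c_2=\pi$.
\end{remark}

\begin{remark}
Scenario (i) consists of the maps
$$f(z,w)=(\mu_1z^kB(Cz^pw^q),\ \mu_2w^l),$$
where $k,l,p,q\in\N$, $C>0$, $\mu_1,\mu_2\in\C_*$, and $B$ is a non-constant finite Blaschke product with $B(0)\ne0$. The domain $D_1$ is $\{C|z|^p|w|^q<1,\ |w|<E\}$ with a closed proper Reinhardt subset of $V_2$ removed, and $D_2$ is of the same kind. By Theorem~\ref{main} this scenario never occurs.

One can also see directly that these maps are not proper. Let $\lambda$ be a zero of $B$, so that $0<|\lambda|<1$. Choose points $(z_n,w_n)\in D_1$ with $Cz_n^pw_n^q=\lambda$ and $w_n\to0$. Then $z_n\to\infty$, while
$$f(z_n,w_n)=(0,\mu_2w_n^l)\longrightarrow(0,0)\in\widehat D_2.$$
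So the extension of $f$ to the envelopes is not proper, and by Lemma~\ref{envelope} neither is $f$.
\end{remark}

\end{document}
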